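\documentclass[12pt,notitlepage]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lo}{\underline{\theta}}
\newcommand{\hi}{\overline{\theta}}
\newcommand{\ta}{\tilde{\alpha}}
\newcommand{\tb}{\tilde{\beta}}

\begin{document}

\title{Auctions with aftermarket collaboration: when are full revelation and linear payments optimal?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller auctions an asset whose value depends on her own and the winner's later, non-contractible efforts. Wang, Wang and Xu (2026) find the optimal linear-payment auction for two polar role structures when hazard rates are increasing. We show that their revenue bound holds for every positive type density and every role structure between the two poles. Their fully revealing mechanism is therefore optimal whenever it is incentive compatible, for which it suffices that $\theta f(\theta)/(1-F(\theta))$ be non-decreasing. We then determine when regularity can be dropped altogether. Under seller-pivotal collaboration, an ironed, fully revealing mechanism is optimal for arbitrary densities. Under every other role structure, there is a density for which full revelation is strictly suboptimal. Finally, we allow nonlinear payments. In both polar cases, the linear mechanism is optimal among all monotone contracts if hazard rates are increasing and densities are non-increasing. Increasing hazard rates alone do not suffice.
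\end{abstract}

\section{Introduction}

\subsection{Motivation}

A licensor or franchisor who auctions a right is also choosing a partner. How hard she works afterwards depends on her share of the value and on what she has learned about the winner. An auction must therefore settle who wins, how the value is shared, and what the seller is told.

\citet{WWX}, henceforth WWX, give a simple answer. The bidder with the highest virtual surplus wins, he receives a deterministic linear contract, and his type is revealed. Their two main theorems assume increasing hazard rates, linear payments, and that one party's effort is indispensable. For intermediate role structures, they impose two further sign conditions on the endogenous share. These assumptions exclude natural situations.

\begin{example}[Skewed productivity]\label{ex1}
Licensees' productivity has a Pareto density, $f(\theta)\propto\theta^{-c-1}$ on $[1,\hi]$ with $c>0$. For large $\hi$, the hazard rate initially decreases. However, $\theta f/(1-F)=c/(1-(\theta/\hi)^c)$ is increasing.
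\end{example}

\begin{example}[Tiers of bidders]\label{ex2}
Most applicants for a franchise are similar local firms, while a few are much stronger. With a multimodal density, neither ratio in Example \ref{ex1} need be monotone.
\end{example}

\begin{example}[Sliding royalties]\label{ex3}
A license sets a lower royalty rate above a sales threshold. A licensor who does not know the winner's type then does not know which rate will apply at the margin.
\end{example}

We ask how much of the WWX solution survives in such settings.

\subsection{Results}

We use the family of value functions in WWX, indexed by $\zeta\in[0,1]$. Collaboration is seller-pivotal at $\zeta=0$ and winner-pivotal at $\zeta=1$.

First, the WWX mechanism is optimal for every $\zeta$ and every density for which it is incentive compatible (Theorem \ref{T1}). This includes all densities with $\theta f/(1-F)$ non-decreasing, and no sign conditions are needed. WWX bound revenue by revealing the winner's type at a fixed share, which requires a covariance to have the right sign. We adjust the share as the type is revealed, so that no type's marginal information rent rises. The resulting inequality does not involve the distribution.

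Second, full revelation is optimal for \emph{all} densities if and only if $\zeta=0$. For $\zeta=0$, we characterize an optimal mechanism and its revenue with no regularity assumption (Theorem \ref{T2}). For each $\zeta>0$, we construct a density as in Example \ref{ex2} under which the seller strictly gains from concealment (Theorem \ref{T3}). Seller-pivotal collaboration nevertheless yields strictly more revenue than winner-pivotal collaboration for all densities (Proposition \ref{P1}).

Third, we allow all monotone sharing contracts (Theorem \ref{T4}). In both polar cases, the linear mechanism remains optimal if the inverse hazard rate has slope in $[-1,0]$, as it does for uniform and truncated exponential types. For every $\zeta$, however, there is a distribution with increasing hazard rate under which the contracts of Example \ref{ex3} do strictly better.

\subsection{Related literature}

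The closest work is WWX. The model, the aftermarket equilibrium, the virtual surplus and the mechanism in Theorem \ref{T1} are theirs, as is the symmetry used in the revenue comparison. Our Theorem \ref{T1} contains their Theorems 1 and 2 and their Proposition 7. Our Proposition \ref{P1} extends their Propositions 3 and 8.

Disclosure to an aftermarket is studied by \citet{CP} and \citet{Dw}. We certify disclosure rules by attaching a multiplier to the receiver's first-order condition. This method comes from the persuasion literature \citep{Ko,DM,KCW}, as does the use of pairwise pooling. Here the contract and the information rents are chosen along with the signal, and the task is to find multipliers that work.

Theorem \ref{T2} builds on the ironing of \citet{My81} and \citet{To}. Theorem \ref{T3} uses binding non-local incentive constraints, as in screening without single crossing \citep{AM,Sc}. Its proof writes multipliers as flows, following \citet{CDW}. The condition on $\theta f/(1-F)$ is the increasing generalized failure rate property studied by \citet{La}.

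Linear contracts are shown to be optimal, under suitable conditions, by \citet{LT} and \citet{MM} when only the winner exerts effort. Under double moral hazard without private types, the corresponding results are due to \citet{Ro} and \citet{BL}, and \citet{CB} give a robustness foundation. Theorem \ref{T4} treats both frictions together, using the monotonicity restrictions of \citet{DKS}.

Section \ref{S2} sets out the model. Section \ref{S3} studies linear payments, Section \ref{S4} studies nonlinear payments, and Section \ref{S5} concludes. The appendices contain the proofs.

\section{The model}\label{S2}

A seller offers one asset to $n\ge1$ bidders. Everyone is risk neutral. Types are independent, and $\theta_i$ has distribution $F_i$ with density $f_i>0$ on a bounded interval $\Theta_i=[\lo_i,\hi_i]\subset[0,\infty)$. Nothing else is assumed about $f_i$ unless stated. Write $h_i=(1-F_i)/f_i$.

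\subsection{Value creation}

After the auction, the seller and the winner simultaneously choose efforts $x,y\ge0$, at costs $x^2/2$ and $y^2/2$. Fix $\zeta\in[0,1]$ and let $z=1-\zeta$. With a winner of type $\theta$, the value is
\[
V=ab,\qquad a=\zeta\theta+x,\qquad b=z\theta+y .
\]

\subsection{Linear-payment auction}

A \emph{direct linear mechanism} is run by a mediator. Given the reports, he selects at most one winner, non-negative cash payments, the winner's share $\beta\in[0,1]$ of $V$, and a signal. All of these may be random, and together they form the public history. The seller receives the cash and the share $\alpha=1-\beta$, and she observes only the public history. Her \emph{revenue} is her expected payoff net of effort cost.

Let $m$ be the posterior mean of the winner's type. A mechanism is \emph{feasible} if truthful reporting is a Bayesian equilibrium and gives each type an interim payoff $U_i(\theta_i)\ge0$. It is \emph{fully revealing} if $m$ equals the winner's type almost surely.

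\subsection{Aftermarket equilibrium}

The best responses are $y=\beta a$ and $x=\alpha\,\E[b\mid\text{history}]$. Hence $x=km$, where
\[
D=1-\alpha\beta,\qquad v=1-\alpha\zeta,\qquad k=\alpha v/D .
\]
Define the following functions of $\beta$:
\begin{align*}
S&=\zeta z+\tfrac12\zeta^2(1-\alpha^2),& T&=(1-\alpha^2\zeta)k-\tfrac12\alpha^2k^2,& A&=S+T,\\
P&=v^2-z^2,& R&=\beta vk,& B&=P+R .
\end{align*}
Note that $P,R\ge0$, that $P$ is non-decreasing, and that $B(0)=0$. Whatever he reported, a winner of type $\theta$ obtains, before cash,
\begin{equation}\label{w}
w(\theta;\beta,m)=\tfrac12P\theta^2+Rm\theta+\tfrac12\beta^2k^2m^2 .
\end{equation}
His \emph{marginal rent} is thus $P\theta+Rm$. Total surplus equals $S\theta^2+(1-\alpha^2\zeta)\theta x-\alpha^2x^2/2$. Given the history, it has the same expectation as $S\theta^2+Tm^2$.

\section{Optimal mechanism}\label{S3}

\subsection{A distribution-free upper bound}

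As in WWX, we first bound revenue and then attain the bound. For $\theta,h\ge0$, define the \emph{virtual surplus}
\[
\Phi(\theta,h)=\max_{\beta\in[0,1]}\{A(\beta)\theta^2-B(\beta)\theta h\}\ge0 .
\]
For $r\ge0$, let $\beta^*(r)$ be the smallest maximizer of $A-rB$.

\begin{lemma}\label{L1}
The function $A$ has a unique maximizer $\beta_0\in(0,1)$, and $R$ and $B$ are strictly increasing on $[0,\beta_0]$. For $r\ge0$, all maximizers of $A-rB$ lie in $[0,\beta_0]$. The function $\beta^*$ is non-increasing.
\end{lemma}
\begin{proof}See Appendix \ref{AL1}.\end{proof}

The next inequality is the main step.

\begin{lemma}[Disclosure inequality]\label{L2}
For each $\zeta\in[0,1]$, there is a continuous function $\lambda$ on $[0,1]$ such that, for all $\beta\in[0,1]$ and all $\theta,m,h\ge0$,
\begin{equation}\label{key}
S\theta^2+Tm^2-h(P\theta+Rm)+\lambda(\beta)\,m(\theta-m)\le\Phi(\theta,h).
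\end{equation}
\end{lemma}
\begin{proof}See Appendix \ref{AL2}.\end{proof}

The last term on the left has mean zero under any signal. Since $h$ is arbitrary in \eqref{key}, we may also replace $h_i$ by other weights. Let $\mathcal H_i$ be the set of measurable $\eta_i:\Theta_i\to[0,\infty)$ such that
\[
\int_\theta^{\hi_i}\eta_i(\tau)f_i(\tau)\,d\tau\le\int_\theta^{\hi_i}(1-F_i(\tau))\,d\tau\qquad\text{for all }\theta\in\Theta_i .
\]
Thus $h_i\in\mathcal H_i$. Let $\mathcal H=\prod_i\mathcal H_i$.

\begin{lemma}\label{L3}
For every $\eta\in\mathcal H$, the revenue of any feasible direct linear mechanism is at most
\[
\overline{\mathrm{Rev}}(\eta)=\E\big[\max_i\Phi(\theta_i,\eta_i(\theta_i))\big].
\]
\end{lemma}
\begin{proof}See Appendix \ref{AL3}.\end{proof}

\begin{definition}
An \emph{$\eta$-mechanism} has the following rules.
\begin{enumerate}
\item[(i)] The asset goes to a bidder with the highest score $\Phi(\theta_i,\eta_i(\theta_i))$. Let $Q_i(\theta_i)$ be bidder $i$'s interim winning probability.
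\item[(ii)] A winner $i$ who reports $\theta$ keeps the share $\beta_i(\theta)=\beta^*(\eta_i(\theta)/\theta)$, with $\beta_i(0)=0$. Bidder $i$'s interim cash payment is
\begin{equation}\label{cash}
Q_i(\theta)\,w(\theta;\beta_i(\theta),\theta)-\int_{\lo_i}^{\theta}Y_i(\tau)\,d\tau,\qquad Y_i(\tau)=Q_i(\tau)B(\beta_i(\tau))\tau .
\end{equation}
\item[(iii)] The signal is the winner's report.
\end{enumerate}
\end{definition}

\subsection{Arbitrary role structures}

The WWX mechanism is the $h$-mechanism, with ties broken uniformly.

\begin{theorem}[All role structures]\label{T1}
Let $\zeta\in[0,1]$.
\begin{enumerate}
\item[(i)] For arbitrary densities, the $h$-mechanism is feasible if and only if
\begin{equation}\label{IC}
\int_\tau^\theta Y_i(s)\,ds\ge Q_i(\tau)\big[w(\theta;\beta_i(\tau),\tau)-w(\tau;\beta_i(\tau),\tau)\big]\quad\text{for all }i,\theta,\tau .
\end{equation}
In that case it is an optimal direct linear mechanism, with revenue $\overline{\mathrm{Rev}}(h)$.
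\item[(ii)] Condition \eqref{IC} holds if $\theta f_i(\theta)/(1-F_i(\theta))$ is non-decreasing for every $i$.
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix \ref{AL3}.\end{proof}

Regularity is thus needed only for incentive compatibility. Part (ii) covers all increasing hazard rates, as well as Example \ref{ex1}.

\subsection{Seller-pivotal collaboration}

When $\zeta=0$, we have $P=0$ and the payoff \eqref{w} is affine in the type. Condition \eqref{IC} then says that $Y_i$ is non-decreasing. The object to be ironed is the product of the winning probability and the marginal rent, so all bidders' weights must be chosen jointly.

\begin{theorem}[All densities]\label{T2}
Let $\zeta=0$. For arbitrary densities, the maximal revenue from a feasible direct linear mechanism is
\[
\min_{\eta\in\mathcal H}\ \E\big[\max_i\Phi(\theta_i,\eta_i(\theta_i))\big].
\]
For some minimizer $\eta^*$, it is attained by a fully revealing mechanism that coincides almost everywhere with an $\eta^*$-mechanism. In particular, the asset is sold almost surely, and the winner's share is a deterministic function of his own type.
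\end{theorem}
\begin{proof}See Appendix \ref{AT2}.\end{proof}

\subsection{Winner-pivotal and intermediate collaboration}

Theorem \ref{T2} extends to no other role structure.

\begin{theorem}[Profitable concealment]\label{T3}
Let $\zeta\in(0,1]$ and $n\ge1$. There are smooth positive densities for which some feasible direct linear mechanism earns strictly more than the supremum over all fully revealing ones, including those with random allocations and shares.
\end{theorem}
\begin{proof}See Appendix \ref{AT3}.\end{proof}

When $P>0$, the share and the seller's belief matter in different proportions to nearby and to distant imitators. If both kinds are tempted by a group of similar types, no change of shares can offset the effect of disclosure on both at once. Disclosure within the group then has a first-order cost in rents and only a second-order benefit.

\subsection{Impact of the pivotal role on revenue}

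\begin{proposition}\label{P1}
For arbitrary densities, optimal revenue at $\zeta=0$ strictly exceeds the supremum of revenue at $\zeta=1$. Under the condition of Theorem \ref{T1}(ii), optimal revenue is strictly higher at $1-\zeta$ than at $\zeta$ for every $\zeta>1/2$.
\end{proposition}
\begin{proof}See Appendix \ref{AP1}.\end{proof}

\section{Extension: nonlinear payments}\label{S4}

In a \emph{monotone mechanism}, the share is replaced by a public contract $\omega$. The winner keeps $\omega(V)$ and the seller receives $V-\omega(V)$, both non-decreasing in $V$. No smoothness is required. Efforts form a pure-strategy equilibrium after each history, and feasibility rules out joint deviations in report and effort. If the value is observed with independent, mean-zero additive noise, expected payments under a monotone contract are again of this form. Part (i) below therefore covers that case too.

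\begin{theorem}[Nonlinear payments]\label{T4}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\zeta\in\{0,1\}$. Suppose that $h_i(\theta)$ is non-increasing and $\theta+h_i(\theta)$ is non-decreasing for every $i$. Then the $h$-mechanism is optimal among all feasible monotone mechanisms.
\item[(ii)] Let $\zeta\in[0,1]$ and $n\ge1$. There is a common type distribution, with a smooth positive density and a strictly increasing hazard rate, for which a feasible monotone mechanism earns strictly more than every feasible direct linear mechanism.
\end{enumerate}
\end{theorem}
\begin{proof}See Appendices \ref{AT4a} and \ref{AT4b}.\end{proof}

The second condition in (i) holds whenever $f_i$ is non-increasing. Indeed, for $\theta'>\theta$ we then have $h_i(\theta')\ge(1-F_i(\theta'))/f_i(\theta)\ge h_i(\theta)-(\theta'-\theta)$.

If $h_i$ falls steeply, two types can induce the same seller effort although the shadow cost of her incentives differs between them. A sliding royalty, offered without telling her which type she faces, shifts her incentives to the type where they are cheaper. This is the source of the gain in (ii).

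\section{Conclusion}\label{S5}

With linear payments, the WWX mechanism is optimal whenever it is feasible. Seller-pivotal collaboration is the only role structure under which full revelation is optimal for all densities. In the two polar cases, linear payments are without loss for a standard class of distributions, but not for all increasing hazard rates.

Two questions remain open. We do not characterize the optimal linear mechanism when $\zeta>0$ and \eqref{IC} fails. We also do not know whether Theorem \ref{T4}(i) holds for $0<\zeta<1$.

\appendix
\renewcommand{\thesection}{A.\arabic{section}}

\section{Preliminaries and proof of Lemma \ref{L1}}\label{AL1}

Primes on functions of $\beta$ denote derivatives. Put $\delta=1-2\beta$, $u=\alpha+\beta\zeta$, and
\begin{align*}
N&=\alpha u^2-\beta v^2,& L&=\delta+\zeta(1+\beta)=\alpha(1+\zeta)+\beta(2\zeta-1),\\
\Gamma&=\alpha(1-\zeta^2)+\beta(1-z^2),& M&=u+\zeta v=\alpha(1+\zeta z)+2\beta\zeta .
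\end{align*}
The following identities are verified by expansion:
\begin{gather}
A=\frac{\Gamma}{2D^2}+\frac{(\zeta^2+z^2)\alpha\beta}{2D},\qquad B=\frac{\beta\Gamma}{D},\label{AB}\\
A'=\frac{N}{D^3},\qquad B'=\frac{vL}{D^2},\qquad k'=\frac{\alpha u-v}{D^2},\qquad \frac{R'}{R}=\frac{\delta}{\alpha\beta D}+\frac{2\zeta}{v},\label{der}\\
T=\frac{k\beta(1+\alpha^2z)}{D}+\frac{\alpha^2k^2}{2},\qquad (1+\alpha^2z)L-N=DM.\label{TM}
\end{gather}
We have $N(0)=1$, $N(1)=-1$ and $N'=-u^2-v^2-2\alpha uz-2\beta v\zeta<0$. So $N$ has a unique zero $\beta_0\in(0,1)$. It is the unique maximizer of $A$, and $A''(\beta_0)<0$. At $\beta=1/2$ we have $u-v=\zeta-1/2$, so $\beta_0-1/2$ has the sign of $\zeta-1/2$.

For $0<\beta<1$,
\begin{equation}\label{two}
TB'-RA'=\frac{kv}{D^2}\Big(\beta M+\frac{\alpha^2kL}{2}\Big)>0,\qquad TP'\ge RS' .
\end{equation}
The equality follows from \eqref{der} and \eqref{TM}. The sign follows from $M\ge\alpha$, $L\ge-\beta$ and $k\le1$. For the last inequality, use $T\ge k\beta$, $P'=2\zeta v$ and $S'=\zeta^2\alpha$.

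In particular, $B'>0$ and $L>0$ on $(0,\beta_0]$. On this interval, define
\[
\rho=\frac{A'}{B'}=\frac{N}{DvL},\qquad K=T-R\rho=\frac{k\beta M}{L}+\frac{\alpha^2k^2}{2}>0 .
\]

\begin{claim}\label{C1}
On $(0,\beta_0]$, $R'>0$ and $K/R^2$ is non-increasing.
\end{claim}
\begin{proof}
We have $K/R^2=MD/(\alpha\beta v^3L)+\alpha^2/(2\beta^2v^2)$. Differentiating and dividing by the first summand, we must show that
\begin{equation}\label{star}
\frac{2-\zeta}{L}\le X_1+X_2+X_3
\end{equation}
whenever $N\ge0$, where
\[
X_1=\frac{z-\zeta^2}{M}+\frac{3\zeta}{v}=\frac{1-\zeta z}{vM}+\frac{2\zeta}{v},\quad
X_2=\frac{\delta}{\alpha\beta D},\quad
X_3=\frac{\alpha^2(1-\alpha^2\zeta)L}{\beta^2DM}>0 .
\]

We first locate the region $N\ge0$. On the line $\zeta=\frac12-\kappa\delta$, put $e=3+2\kappa\delta^2$ and $j=2\kappa-1$. Then $u=(e-j\delta)/4$ and $v=(e+j\delta)/4$, so
\[
N=\frac{\delta}{16}\big[e(e-2j)+j^2\delta^2\big].
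\]
For $\kappa=5/4$, the bracket is non-negative. For $\kappa=7/5$ and $0\le\delta\le5/14$, we have $3\le e\le3.36$, and the bracket is at most $-0.72+0.42<0$. Also, $0\le N\le\alpha-\beta^3$ forces $\beta<0.69$, that is, $\delta>-0.38$. Since $N$ is strictly increasing in $\zeta\in[0,1]$, the inequality $N\ge0$ implies
\begin{equation}\label{lines}
\zeta\ge\tfrac12-\tfrac54\delta\ \text{ if }\delta\le0,\qquad
\zeta\ge\tfrac12-\tfrac75\delta\ \text{ if }0\le\delta\le\tfrac5{14}.
\end{equation}

\emph{Case 1: $\zeta\ge1/2$.} Let $d=\max\{-\delta,0\}<0.38$. Then $\beta\le(1+d)/2$ and $\zeta\ge\frac12+\frac54d$. Consequently,
\[
v\le\frac{6-3d+5d^2}{8}\le\frac34,\qquad \frac{2-\zeta}{L}\le\frac{12-10d}{6+9d+5d^2}.
\]
For $1/2\le\beta\le0.69$ we have $\alpha\beta D>1/6$, so $X_2\ge-6d$. Hence
\[
R'/R=X_2+2\zeta/v\ge(4-8d)/3>0 .
\]
Next, $M$ is an average of $1+\zeta z$ and $2\zeta$, each of which is at most $2(1-\zeta z)$. Thus $(1-\zeta z)/(vM)\ge2/3$, and $X_1+X_2\ge2-8d/3$. Now \eqref{star} follows from
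\[
(2-\tfrac83d)(6+9d+5d^2)-(12-10d)=d\,(12-14d-\tfrac{40}3d^2)\ge0 .
\]

\emph{Case 2: $\zeta<1/2$.} Here $\delta>0$, so $R'>0$. Since $\alpha\beta D\le3/16$, we have $X_2\ge16\delta/3$. By \eqref{TM} and $N\ge0$, we have $L\ge DM/(1+\alpha^2z)$. Therefore
\begin{equation}\label{X3}
X_3\ge\frac{\alpha^2}{\beta^2}\Big(1-\frac{\alpha^2}{1+\alpha^2z}\Big)\ge\frac{\alpha^2}{\beta^2}\cdot\frac{2-\alpha^2}{2+\alpha^2}.
\end{equation}
The last fraction is at least $5/8$ for $\alpha\le19/28$, that is, for $\delta\le5/14$. The whole right-hand side increases in $\alpha$, being the product of $\alpha^2/(2+\alpha^2)$ and $\beta^{-2}+2\beta^{-1}-1$.

Suppose that $\delta\ge5/14$. The left side of \eqref{star} is at most $2/\delta\le5.6$. From $M\le1+\zeta z$ and $z-\zeta^2\ge(1-2\zeta)(1+\zeta z)$, we get $X_1\ge1$. The right side is thus at least $1+\frac{40}{21}+\frac58(\frac{19}{9})^2>5.6$.

Suppose that $\delta\le5/14$. Then $M\le(19+37\zeta)/28$, so
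\[
X_1\ge\frac{28(z-\zeta^2)}{19+37\zeta}+3\zeta\ge\frac{11}{8}.
\]
The last step amounts to $15-175\zeta+664\zeta^2\ge0$, and this quadratic has negative discriminant. By \eqref{X3}, $X_3\ge\frac58\big(1+4\delta/(1-\delta)^2\big)$. The arithmetic-geometric mean inequality and $2\sqrt{40/3}>7$ now give
\[
X_1+X_2+X_3\ge2+\delta\Big(\frac{16}{3}+\frac{5}{2(1-\delta)^2}\Big)\ge2+\frac{7\delta}{1-\delta}.
\]
On the other hand, \eqref{lines} gives
\[
\frac{2-\zeta}{L}\le\frac{30+28\delta}{15-27\delta+14\delta^2}
\le2+\frac{\delta(82-28\delta)}{(1-\delta)(15-12\delta)}\le2+\frac{7\delta}{1-\delta}.\qedhere
\]
\end{proof}

Thus $R$ and $B$ are strictly increasing on $[0,\beta_0]$. Now take $\beta>\beta_0$ and $r\ge0$. If $L(\beta)\ge0$, then $B$ is non-decreasing on $[0,\beta]$, and $\beta_0$ gives a strictly higher value of $A-rB$. If $L(\beta)<0$, then $\zeta<1/2<\beta$. By \eqref{AB}, replacing $\beta$ with $1-\beta$ then strictly raises $A$ and weakly lowers $B$. Hence all maximizers lie in $[0,\beta_0]$.

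For $r<r'$, adding the two optimality inequalities gives $B(\beta^*(r'))\le B(\beta^*(r))$. So $\beta^*$ is non-increasing. This proves Lemma \ref{L1}. \qed

\medskip
We record two consequences. The first holds because $\beta_0$ is the unique maximizer of $A$ and $A''(\beta_0)<0$.

\begin{fact}\label{F1}
There is a neighborhood of $\beta_0$ in which every function sufficiently $C^2$-close to $A$ has exactly one critical point. That point is nondegenerate and is the unique maximizer of the function on $[0,1]$.
\end{fact}

\begin{fact}\label{F2}
If $\zeta=0$, then $\rho=k-\beta/\delta$ falls from $1$ to $0$ on $(0,\beta_0]$. If $\zeta=1$, then $\rho=(\alpha-\beta^3)/(\beta(1+\alpha^3))$ falls from $\infty$ to $0$. In both cases $\rho'<0$. Hence the maximizer $\beta^*(r)$ is unique and continuous. It equals $\rho^{-1}(r)$, except that it is $0$ when $\zeta=0$ and $r\ge1$.
\end{fact}

The sign of $\rho'$ follows from $k'\le0$ when $\zeta=0$, and from $(\beta(1+\alpha^3))'=1+\alpha^3-3\alpha^2\beta>0$ when $\zeta=1$.

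\section{Proof of Lemma \ref{L2}}\label{AL2}

Set $\rho=0$ and $K=T$ on $[\beta_0,1]$, and let $\lambda=2T-R\rho$. On $(0,\beta_0]$ we have $R\rho=k\beta N/(DL)$, so $\lambda$ extends continuously to $[0,1]$. By continuity and homogeneity, we may take $0<\beta<1$, $\theta=1$ and $m=1+s>0$. The left side of \eqref{key} is then $\Lambda-hc$, where
\[
\Lambda=A+R\rho s-Ks^2,\qquad c=B+Rs>0 .
\]
It suffices to find $\hat\beta$ such that
\begin{equation}\label{hat}
A(\hat\beta)\ge\Lambda,\qquad B(\hat\beta)\le c .
\end{equation}
We vary $\beta$ while holding $c$ fixed, so that $s=(c-B)/R$ and $s'=-(B'+R's)/R$.

On $(0,\beta_0)$, the relation $A'=\rho B'$ yields
\begin{align*}
\frac{d\Lambda}{d\beta}
&=s\Big(R\rho'+\frac{2KB'}{R}\Big)+s^2\Big(\frac{2KR'}{R}-K'\Big)\\
&=s\Big[\frac{(K+T)P'}{R}-S'-(1+s)R^2\Big(\frac{K}{R^2}\Big)'\Big].
\end{align*}
The second line uses $R\rho'+K'=T'-\rho R'=\rho P'-S'$. By \eqref{two} and Claim \ref{C1}, the square bracket is non-negative for $s\ge-1$.

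On $(\beta_0,1)$, for $-1\le s\le0$, the two inequalities in \eqref{two} give
\[
\frac{d\Lambda}{d\beta}=(1-s^2)A'+2s(1+s)\frac{TB'}{R}-s^2\Big(\frac{2TP'}{R}-S'\Big)\le(1+s)^2A'\le0 .
\]

Suppose that initially $s<0$. Lower $\beta$ until the first point $\hat\beta$ at which $B=c$. This point is positive because $B(0)=0<c$. Along the way $s\le0$, and $1+s=(c-P)/R>0$ because $P$ is non-decreasing. So $\Lambda$ weakly rises along the path and ends at $A(\hat\beta)$. This gives \eqref{hat}.

Suppose that initially $s\ge0$. If $\beta\ge\beta_0$, take $\hat\beta=\beta$. Otherwise, raise $\beta$ until $s=0$ or $\beta=\beta_0$, and call the endpoint $\hat\beta$. Again $\Lambda$ weakly rises. At the endpoint $\rho s=0$ and $s\ge0$, so \eqref{hat} holds. \qed

\section{Proofs of Lemma \ref{L3} and Theorem \ref{T1}}\label{AL3}

\paragraph{Upper bound.} Take a feasible mechanism and let $I_i$ indicate that $i$ wins. Put $Y_i(\theta)=\E[I_i(P\theta+Rm)\mid\theta_i=\theta]\ge0$. By \eqref{w}, $U_i$ is a maximum of convex functions, and $Y_i(\theta)$ is a subgradient at $\theta$. Hence $Y_i$ is non-decreasing, and
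\begin{equation}\label{rent}
\E U_i=U_i(\lo_i)+\E[Y_ih_i],\qquad \E[Y_ih_i]\ge\E[Y_i\eta_i].
\end{equation}
The inequality holds because a non-negative, non-decreasing function is a non-negative mixture of indicators of upper intervals. Revenue is surplus minus rents, so it is at most
\[
\sum_i\E\big[I_i\{S\theta_i^2+Tm^2-\eta_i(\theta_i)(P\theta_i+Rm)\}\big].
\]
Since $I_i$, $\beta$ and $m$ are public, $\E[I_i\lambda(\beta)m(\theta_i-m)]=0$. Adding these terms and applying Lemma \ref{L2} bounds revenue by $\sum_i\E[I_i\Phi(\theta_i,\eta_i)]\le\overline{\mathrm{Rev}}(\eta)$. This proves Lemma \ref{L3}.

\paragraph{Optimality.} In an $\eta$-mechanism, truthful reporting yields $\int_{\lo_i}^\theta Y_i\ge0$, and \eqref{IC} restates incentive compatibility. Taking $\theta=\lo_i$ in \eqref{IC} shows that the payments \eqref{cash} are non-negative. So \eqref{IC} is equivalent to feasibility. When it holds, revenue equals
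\begin{equation}\label{rev}
\overline{\mathrm{Rev}}(\eta)-\sum_i\E[Y_i(h_i-\eta_i)].
\end{equation}
With $\eta=h$, this proves part (i).

\paragraph{Feasibility.} Suppose that $h_i(\theta)/\theta$ is non-increasing. Then the score $\theta^2\Phi(1,h_i(\theta)/\theta)$ is non-decreasing, and so is $Q_i$. By Lemma \ref{L1}, $\beta_i$ is non-decreasing with values in $[0,\beta_0]$. Therefore
\begin{equation}\label{slope}
\Sigma_i(s,\tau)=Q_i(\tau)\big[P(\beta_i(\tau))s+R(\beta_i(\tau))\tau\big]
\end{equation}
is non-decreasing in $\tau$. The difference between the two sides of \eqref{IC} is $\int_\tau^\theta[\Sigma_i(s,s)-\Sigma_i(s,\tau)]\,ds\ge0$. \qed

\section{Proof of Theorem \ref{T2}}\label{AT2}

By Fact \ref{F2}, for $\theta>0$ the function $\Phi(\theta,\cdot)$ is convex and differentiable, with derivative $-\theta B(\beta^*(\eta/\theta))$ at $\eta$. It equals $\theta^2/2$ for $\eta\ge\theta$. Replacing $\eta_i(\theta)$ by $\min\{\eta_i(\theta),\theta\}$ therefore preserves both the scores and membership of $\mathcal H_i$.

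\paragraph{A saddle point.} We use the theorem of \citet{Si} in the following form. On a product of two compact convex subsets of topological vector spaces, a function has a saddle point if it is concave and upper semicontinuous in the first argument, and convex and lower semicontinuous in the second.

Apply this to $\sum_i\E[q_i\Phi(\theta_i,\eta_i)]$. Here $q$ ranges over allocation rules, and $\eta$ over members of $\mathcal H$ with $\eta_i(\theta)\le\theta$. Both sets are bounded, closed and convex in $L^2$, hence weakly compact. The function is continuous and linear in $q$. It is convex and norm-continuous in $\eta$, hence weakly lower semicontinuous.

Let $(q^*,\eta^*)$ be a saddle point. Scores are positive almost surely, so we may assume that $q^*$ always selects a highest score. This defines an $\eta^*$-mechanism. Moreover, $\eta_i^*$ minimizes $\E[Q_i\Phi(\theta_i,\eta_i)]$ over all of $\mathcal H_i$. Differentiating in the direction $\eta_i-\eta_i^*$, by dominated convergence, gives
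\begin{equation}\label{foc}
\E[Y_i\eta_i]\le\E[Y_i\eta_i^*]\qquad\text{for all }\eta_i\in\mathcal H_i .
\end{equation}

\paragraph{Monotonicity.} Suppose that there are sets $E_1,E_2$ of positive probability, with $E_1$ to the left of $E_2$, such that $\inf_{E_1}Y_i>\sup_{E_2}Y_i$.

A type $\theta$ with $\eta_i^*(\theta)=0$ has share $\beta_0$ and score $A(\beta_0)\theta^2$. This score strictly exceeds that of any $\tau<\theta$, so $Q_i(\theta)\ge Q_i(\tau)$ and $Y_i(\theta)\ge Y_i(\tau)$. Hence $\eta_i^*>0$ on $E_2$. Now move the mass of $\eta_i^*f_i$ from $E_2$ to $E_1$. No upper-tail integral rises, so the result lies in $\mathcal H_i$. But $\E[Y_i\eta_i]$ strictly rises, contradicting \eqref{foc}.

It follows that $Y_i$ agrees almost everywhere with the non-decreasing function $\overline Y_i(\theta)=\operatorname*{ess\,sup}_{\tau<\theta}Y_i(\tau)$, where $\overline Y_i(\lo_i)=0$.

\paragraph{Feasibility and optimality.} Call a report exceptional if $Y_i\ne\overline Y_i$ there. If exactly one report $\theta$ is exceptional, let that bidder win with probability $\overline Y_i(\theta)/(\theta B(\beta_0))\le1$, with share $\beta_0$ and full revelation, and let nobody else win. If several are exceptional, do not sell.

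These are null events, and after the change $Y_i=\overline Y_i$ everywhere. With payments \eqref{cash}, condition \eqref{IC} reads $\int_\tau^\theta Y_i\ge(\theta-\tau)Y_i(\tau)$, which holds. The inequality in \eqref{rent}, together with \eqref{foc} at $\eta_i=h_i$, gives $\E[Y_ih_i]=\E[Y_i\eta_i^*]$. By \eqref{rev}, revenue is $\overline{\mathrm{Rev}}(\eta^*)$. Lemma \ref{L3} now shows both that the mechanism is optimal and that $\eta^*$ is a minimizer. \qed

\section{Proof of Theorem \ref{T3}}\label{AT3}

We start with one bidder and four types, and smooth the distribution at the end. Write
\[
\Delta(\theta',\theta;\beta,m)=w(\theta';\beta,m)-w(\theta;\beta,m)=(\theta'-\theta)\big[\tfrac12P(\theta'+\theta)+Rm\big],
\]
where $P$ and $R$ are evaluated at $\beta$. Since $\zeta>0$, both $P'$ and $R'$ are positive on $(0,\beta_0]$.

\paragraph{Step 1: Types and shares.} Let $\theta_3=1+\sigma$ and $\theta_4=2$, with $\sigma>0$ small. Put $\Delta_l(\beta)=\Delta(\theta_l,1;\beta,1)$ for $l=3,4$. By Fact \ref{F1}, $A-\sigma\Delta_3-\sigma\Delta_4$ has a unique maximizer $\bar\beta$, and $\bar\beta<\beta_0$. Define $\beta_3\in(0,\bar\beta)$ and $\gamma>0$ by
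\begin{equation}\label{tie}
\Delta(\theta_4,\theta_3;\beta_3,\theta_3)=\Delta(\theta_4,\theta_3;\bar\beta,1),\qquad
\gamma=\frac{\theta_3^2A'(\beta_3)}{\partial_\beta\Delta(\theta_4,\theta_3;\beta_3,\theta_3)} .
\end{equation}
As $\sigma\to0$, both shares tend to $\beta_0$ and $\gamma\to0$. Fix $\sigma$ so small that, by Fact \ref{F1}, $\beta_3$ maximizes $A\theta_3^2-\gamma\Delta(\theta_4,\theta_3;\beta,\theta_3)$.

Let $\theta_1=1-\epsilon$ and $\theta_2=1+\epsilon$, where $0<\epsilon<\sigma$. Give the four types probabilities proportional to
\[
p_1=p_2=\tfrac12,\qquad p_3=\sigma/(1+\gamma),\qquad p_4=\sigma+\gamma p_3 .
\]
Below, all revenues are multiplied by $\sum_jp_j$.

\paragraph{Step 2: A bound under full revelation.} For small $\xi>0$, put $\xi_3=\xi/\Delta_3'(\bar\beta)$ and $\xi_4=-\xi/\Delta_4'(\bar\beta)$. Define positive multipliers
\[
\nu_{l1}=\tfrac\sigma2-\xi_l,\quad \nu_{l2}=\tfrac\sigma2+\xi_l\quad(l=3,4),\qquad
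\nu_{43}=\gamma p_3,\qquad \nu_{21}=p_2+\nu_{32}+\nu_{42}.
\]
They satisfy $\sum_jp_jU_j=(\sum_jp_j)U_1+\sum_{l>j}\nu_{lj}(U_l-U_j)$ for any payoffs $U_j$ of the four types. Let
\[
J_j(\beta,m)=p_j(S\theta_j^2+Tm^2)-\sum_{l>j}\nu_{lj}\Delta(\theta_l,\theta_j;\beta,m).
\]
In a feasible, fully revealing mechanism, $U_1\ge0$ and $U_l-U_j\ge\E[I\Delta(\theta_l,\theta_j;\beta,\theta_j)\mid\theta_j]$, where $I$ indicates a sale. Since $J_j(0,\theta_j)\ge0$, revenue is at most
\begin{equation}\label{FR}
\sum_{j=1}^4\max_\beta J_j(\beta,\theta_j).
\end{equation}
The third and fourth maxima are attained at $\beta_3$ and $\beta_0$. At $\epsilon=0$, the point $\bar\beta$ is critical for both $J_1(\cdot,1)$ and $J_2(\cdot,1)$. Fix $\xi$ so small that it is their unique, nondegenerate maximizer. Then, for $j=1,2$, the maximum in \eqref{FR} equals $J_j(\bar\beta,\theta_j)+O(\epsilon^2)$.

\paragraph{Step 3: A better mechanism.} Offer three options, with $(\beta,m)$ equal to $(\bar\beta,1)$, $(\beta_3,\theta_3)$ and $(\beta_0,\theta_4)$. Reveal only the option chosen. Let $g_0,g_3,g_4$ be the net payoffs as functions of the type, and set prices so that
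\[
g_0(\theta_1)=0,\qquad g_3(\theta_3)=g_0(\theta_3),\qquad g_4(\theta_4)=g_0(\theta_4).
\]
The quadratic $g_3-g_0$ is strictly concave. By \eqref{tie}, it vanishes at $\theta_3$ and $\theta_4$, so it is negative below $\theta_3$. The function $g_4-g_0$ is strictly increasing, so it is negative below $\theta_4$.

It is therefore optimal for $\theta_1$ and $\theta_2$ to choose the first option, and for $\theta_3$ and $\theta_4$ to choose their own. The stated beliefs are then correct. Prices are positive, because no option gives $\theta_1$ a positive net payoff. Every constraint used in Step 2 binds, so revenue is
\[
J_1(\bar\beta,1)+J_2(\bar\beta,1)+J_3(\beta_3,\theta_3)+J_4(\beta_0,\theta_4).
\]
This exceeds \eqref{FR} by $\epsilon(\partial_mJ_1-\partial_mJ_2)(\bar\beta,1)+O(\epsilon^2)$, that is, by
\[
2\epsilon\xi R\Big[\frac{1}{\frac{1+\theta_3}{2}P'+R'}-\frac{1}{\frac{1+\theta_4}{2}P'+R'}\Big]+O(\epsilon^2),
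\]
with all functions evaluated at $\bar\beta$. Fix $\epsilon$ so small that this is positive. Then cut the three prices by $\iota$, $2\iota$ and $3\iota$. For small $\iota>0$, the gain remains positive and every type strictly prefers its designated option.

\paragraph{Step 4: Smoothing.} Let $Z$ have a smooth density supported in $[-1,1]$. With probability $1-\kappa$, draw $\theta_j$ as above and add an independent term $\kappa Z$. With probability $\kappa$, draw the type uniformly from $[0,3]$. For small $\kappa>0$, the density is smooth and positive on $[0,3]$.

For a fully revealing mechanism, apply \eqref{FR} to the four types $\theta_j+\kappa Z$, for almost every value of $Z$. The bound is continuous in the types, and the uniform component contributes at most $O(\kappa)$. So revenue is at most \eqref{FR} plus $o(1)$, uniformly over such mechanisms.

Now offer the menu of Step 3. Take three posterior means in a small closed box around $(1,\theta_3,\theta_4)$, and let each type choose its best option or stay out. Only finitely many types are indifferent, since the payoffs are quadratics with distinct positive leading coefficients. Types near each $\theta_j$ choose as before. For small $\kappa$, the induced posterior means therefore define a continuous map of the box into itself. Brouwer's theorem gives consistent beliefs, and hence a feasible mechanism. As $\kappa\to0$, its revenue converges to that in Step 3.

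This proves the theorem for $n=1$. For $n>1$, add bidders who are uniform on $[0,\kappa]$. They raise the bound by $O(\kappa^2)$, and the menu can ignore them. \qed

\section{Proof of Proposition \ref{P1}}\label{AP1}

Write $\Phi_\zeta$ for the virtual surplus. We claim that $\Phi_\zeta(1,r)<\Phi_{1-\zeta}(1,r)$ for $\zeta>1/2$ and $r>0$. Let $\beta$ be optimal for $\zeta$, and use \eqref{AB}.

If $\beta>1/2$, the pair $(1-\beta,1-\zeta)$ has the same $A$ and a strictly smaller $B$. If $\beta=1/2$, this pair gives the same value. But the share $1/2$ is not optimal for $1-\zeta$, whose $\beta_0$ is below $1/2$.

If $\beta<1/2$, keep $\beta$ and replace $\zeta$ by $1-\zeta$. This changes $A-rB$ by
\[
(2\zeta-1)(1-2\beta)(1-2\beta Dr)/(2D^2).
\]
The change is positive if $\beta=0$. If $\beta>0$, then $Dr=N/(vL)$, and the change is positive because $2\beta N<2\alpha\beta\le\beta(1+z)\cdot\alpha(1+\zeta)\le vL$.

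This proves the claim, and the weak inequality holds at $r=0$ by continuity. The second assertion of the proposition follows from Theorem \ref{T1}.

For the first, take $\eta^*$ from Theorem \ref{T2}. With positive probability the winner has $\eta_i^*>0$. Otherwise $\sum_i\E[Y_i\eta_i^*]=0<\sum_i\E[Y_ih_i]$, contrary to Appendix \ref{AT2}. On this event, a rival with $\eta_j^*=0$ has score $A(\beta_0)\theta_j^2$, and so ties with probability zero. By the claim, almost surely on this event, every $\Phi_1(\theta_j,\eta_j^*)$ is strictly below the winning score. Hence
\[
\E\big[\max_i\Phi_1(\theta_i,\eta_i^*)\big]<\E\big[\max_i\Phi_0(\theta_i,\eta_i^*)\big].
\]
The left side bounds revenue at $\zeta=1$ by Lemma \ref{L3}. The right side is optimal revenue at $\zeta=0$. \qed

\section{Proof of Theorem \ref{T4}(i)}\label{AT4a}

For a slope $\beta\in[0,1]$ and a seller effort $x$, set $y=\beta a$ and define
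\begin{align*}
J&=ab-\tfrac12x^2-\tfrac12y^2-h\beta(\zeta b+za)\\
 &=S\theta^2+(1-\alpha^2\zeta)\theta x-\tfrac12\alpha^2x^2-h(P\theta+\beta vx),\\
G&=\alpha b-x=D(k\theta-x).
\end{align*}
Also let $\chi=\beta M/(\alpha vL)$. This equals $\beta/\delta$ for $\zeta=0$, and $(1+\beta)/(\alpha(2-\beta))$ for $\zeta=1$. In both cases it is bounded on $[0,\beta_0]$.

\paragraph{Step 1: Necessary conditions.} Consider a feasible monotone mechanism. Since $\omega$ is $1$-Lipschitz, the winner chooses $y\le a$. Define his slope as $\beta=y/a$, or as $0$ if $a=0$. This slope need not be public. Optimality of $y$ gives
\[
\omega(ab')\le\omega(ab)+y(b'-b)+\tfrac12(b'-b)^2
\]
for $b'\ge z\theta$. The inequality also holds for $0\le b'<z\theta$, because then $\omega(ab')\le\omega(az\theta)\le\omega(ab)-y^2/2$.

If $x>0$, a deviation by the seller to $x+t>0$ corresponds to $b'=b+tb/a$. It therefore gains at least $t\,\E[G\mid\text{history}]-O(t^2)$. Since $t$ can have either sign,
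\begin{equation}\label{obey}
\E[G\mid\text{history}]=0\qquad\text{whenever }x>0 .
\end{equation}
As $\alpha b\le\theta+x/4$, this implies $x\le4m/3$. So all efforts are bounded.

Type $\theta+d$ can report $\theta$ and produce at least the same value with the effort $\big(V/(a+\zeta d)-z(\theta+d)\big)^+\le y$, taken to be $0$ if $a=0$. His cost saving, divided by $d$, tends to $\beta(\zeta b+za)$ as $d\downarrow0$. Hence $U_i$ is non-decreasing. By Fatou's lemma, $U_i'\ge\E[I_i\beta(\zeta b+za)\mid\theta_i]$ almost everywhere. Since $U_i(\theta)\ge\int_{\lo_i}^\theta U_i'$, revenue is at most $\sum_i\E[I_iJ]$.

\paragraph{Step 2: Multipliers.} Fix a bidder. His function $h$ is non-increasing and $1$-Lipschitz. Extend it to $(0,\infty)$ by constants, and put
\[
\beta(\tau)=\beta^*(h(\tau)/\tau),\qquad x(\tau)=k(\beta(\tau))\tau,\qquad \mu(\tau)=\chi(\beta(\tau))x(\tau).
\]
By Fact \ref{F2}, $x(\cdot)$ is continuous and takes every positive value. We show below that, for all $\theta,\tau>0$ and $\tb\in[0,1]$,
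\begin{equation}\label{pair}
J+\mu(\tau)G\le\Phi(\theta,h(\theta)),
\end{equation}
where $J$ and $G$ are evaluated at $(\theta,h(\theta))$, slope $\tb$ and effort $x(\tau)$.

This suffices. After a history with $x>0$, use the smallest $\tau$ with $x(\tau)=x$. The multiplier is public and bounded, so the term $\mu G$ has mean zero by \eqref{obey}. After a history with $x=0$, Lemma \ref{L2} with $m=0$ gives $J\le\Phi$. Revenue is thus at most $\overline{\mathrm{Rev}}(h)$, which the $h$-mechanism attains by Theorem \ref{T1}.

To prove \eqref{pair}, write $s=\theta-\tau$ and $h=h(\theta)=h(\tau)-gs$, with $g\in[0,1]$. From now on $\beta=\beta(\tau)$, functions of the share are evaluated at $\beta$, and $\ta=1-\tb$.

\paragraph{Step 3: The case $\zeta=0$.} Let $y=\tb x$. If $h(\tau)\ge\tau$, then $x=\tau$, $\mu=0$ and $\tau-h\le|s|$. Hence
\[
J=\tfrac12\theta^2-\tfrac12s^2+(\tau-h)y-\tfrac12y^2\le\tfrac12\theta^2\le\Phi(\theta,h).
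\]
Otherwise $h(\tau)=\rho\tau$, where $\rho+\chi=k\le1$, and
\[
J+\mu G=(1+\chi)x(\theta+y)-\frac{x^2+y^2}{2\delta}-(h+\chi\theta)y .
\]
Substituting $x=k\tau$, $A=k-\alpha^2k^2/2$ and $B=\beta k$ gives
\[
A\theta^2-B\theta h-(J+\mu G)=(A+gB)s^2+(\chi-g)s(y-\beta x)+\frac{(y-\beta x)^2}{2\delta}.
\]
This is non-negative, because $A\ge A(0)=1/2$, $0<\delta\le1$ and $|\chi-g|\le1$.

\paragraph{Step 4: The case $\zeta=1$.} Now $a=\theta+x$ and
\[
J+\mu G=a\big[\tb(a+\mu)-\tfrac12\tb^2(a+2h+2\mu)\big]-\tfrac12x^2-\mu x .
\]
Let $\mathcal M(x,\mu)$ be its maximum over $\tb$. From here on, $\tb=(a+\mu)/(a+2h+2\mu)$ denotes the maximizer.

Keep $(\theta,h)$ fixed. Move the point $(\tau,h_0)$ along the straight segment from $(\tau,h(\tau))$ to $(\theta,h)$, defining $\beta=\rho^{-1}(h_0/\tau)$, $x$, $\mu$ and $s$ at each point as before. Dots denote derivatives in $\tau$ along the segment. We claim that, for $s\ne0$,
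\begin{equation}\label{three}
0\le\dot\mu\le\frac{\dot x}{\alpha^3\beta},\qquad
\frac{\mathcal M_x}{s}\ge\beta,\qquad
\frac{\mathcal M_\mu}{s}\ge-\alpha^3\beta^2 .
\end{equation}

\emph{First inequality.} The direction $(1,-g)$ is a non-negative combination of $(1,\rho)$ and $(1,-1)$, so it is enough to check these two. Along $(1,\rho)$, the share is constant and $\dot\mu/\dot x=\chi\le1/(\alpha^3\beta)$. Along $(1,-1)$, the share increases and $c=\tau+h_0$ is constant. With $C=1+\beta-3\beta^2+2\beta^3-\beta^4$, we have $x=c\alpha\beta^2(2-\beta)/C$ and $\mu=c\beta^2(1+\beta)/C$. Therefore
\[
\frac{dx}{d\beta}=\frac{c\beta}{C^2}\,\alpha^3(1+\beta)(4+\beta),\qquad
\frac{d(x+\mu)}{d\beta}=\frac{c\beta}{C^2}\,(6-3\beta+3\beta^3).
\]
Both $x$ and $\chi$ increase, so $\mu$ does too. The upper bound follows from $(1+\beta)(4+\beta)\ge6\beta$.

\emph{Second inequality.} The remaining two ratios are scale invariant, so normalize $\tau=D$ at the point considered. Then
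\[
x=\alpha\beta,\quad a=1+s,\quad \mu=\frac{\beta(1+\beta)}{2-\beta},\quad h_0=\frac{\alpha-\beta^3}{\beta(2-\beta)} .
\]
Put $e=1/(1+2h_0+2\mu)=\beta(2-\beta)/(2+\beta^2)$. Then $e(1+\mu)=\beta$, and the formula for $\tb$ gives
\begin{equation}\label{move}
\tb-\beta=es(\ta+2g\tb).
\end{equation}
By the envelope theorem,
\begin{align*}
\mathcal M_x&=\tfrac12\tb\big[a(3-\tb)+\mu\big]-x-\mu\\
&=\tfrac12\beta(3-\beta)s+\tfrac12(\tb-\beta)\big[a(3-\beta-\tb)+\mu\big].
\end{align*}
Together with \eqref{move}, this gives $\mathcal M_x/s\ge\beta$.

\emph{Third inequality.} We have $\mathcal M_\mu=G=a\ta\tb-\alpha\beta$. By \eqref{move},
\[
G/s=\ta\tb-e(\ta+2g\tb)(\beta-\ta).
\]
This is non-negative if $\ta\ge\beta$. Define $\pi(t)=t(1-t)-e(2-t)(\beta-t)$ and $t_0=\beta^2/(1+\beta^2)$. The function $\pi$ is concave, $\pi(\beta)\ge0$, and
\[
\pi(t_0)=-\alpha^3\beta^2/(1+\beta^2)^2 .
\]
If $t_0\le\ta\le\beta$, then $G/s\ge\pi(\ta)\ge\pi(t_0)$, because $g\le1$. If $\ta<t_0$, use $a\ta=2h\tb+\mu(1-2\ta)\ge\mu(1-2t_0)$. It gives $a>\mu(1-2t_0)/t_0=1+h_0$, so $s>h_0$. It also gives
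\[
G\ge\mu(1-t_0)(1-2t_0)-\alpha\beta=h_0\pi(t_0)\ge s\pi(t_0).
\]
This completes the proof of \eqref{three}.

By \eqref{three}, $\dot{\mathcal M}/s\ge\beta\dot x-\alpha^3\beta^2\dot\mu\ge0$. So $\mathcal M$ weakly rises as $\tau$ moves toward $\theta$. At $s=0$, \eqref{move} gives $\tb=\beta$, so $G=0$ and $\mathcal M=\Phi(\theta,h)$. This proves \eqref{pair}. \qed

\section{Proof of Theorem \ref{T4}(ii)}\label{AT4b}

We keep $J$, $G$ and $\chi$ from Appendix \ref{AT4a}, now for arbitrary $\zeta$.

\paragraph{The distribution.} At $\beta_0$ we have $\alpha u=\sqrt{\alpha\beta}\,v<v$, so $k'(\beta_0)<0$. By Fact \ref{F1}, there is an interval just below $\beta_0$ on which $k'<0$, $\rho'<0$ and $\beta^*(\rho(\beta))=\beta$. The rational function $\chi$ is not constant: it is $\beta/\delta$ if $\zeta=0$, and it is unbounded near $\beta=1$ otherwise. Since $\rho(\beta_0)=0$, we can choose $\beta_1<\beta_2$ in this interval with
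\[
\chi(\beta_1)\ne\chi(\beta_2),\qquad \rho(\beta_1)/k(\beta_1)>\rho(\beta_2)/k(\beta_2).
\]
Put $\theta_j=1/k(\beta_j)$, so that $\theta_1<\theta_2$, and take $\hi>\theta_2$. Choose a smooth $h$ on $[0,\hi]$ with $h'<0$, with $h(\theta_j)=\rho(\beta_j)\theta_j$, and with $h(\theta)=\hi-\theta$ near $\hi$. Then $1-F(\theta)=\exp(-\int_0^\theta1/h)$ defines a distribution of the required kind.

By Theorem \ref{T1}, the $h$-mechanism is optimal among linear mechanisms. It has $Q=F^{n-1}$, and its seller effort $x(\theta)$ equals $1$ at both $\theta_1$ and $\theta_2$. Choose the slopes $h'(\theta_j)$ so that $x'(\theta_j)\ne0$. For $x$ near $1$, let $\tau_j(x)$ be the type near $\theta_j$ that induces effort $x$.

\paragraph{A pooled contract.} At these types and their optimal shares, \eqref{TM} gives $J_x=\theta\beta M/L=D\chi x$. Optimality of the share gives $J_\beta=-J_xk'\theta$, while $G_\beta=Dk'\theta\ne0$. Thus $J_\beta=-\chi x\,G_\beta$.

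Hold $x$ fixed. By the implicit function theorem, we can perturb the two shares to smooth functions $\tb_1(x),\tb_2(x)$ such that $G=\gamma$ for $\tau_1(x)$ and $G=-\gamma$ for $\tau_2(x)$. At $x=1$, the sum of the two values of $J$ changes by
\[
\gamma\big(\chi(\beta_2)-\chi(\beta_1)\big)+O(\gamma^2).
\]
Fix a small $\gamma$ for which this is positive and $0<\tb_1<\tb_2<1$. Let $\theta^\circ=(\theta_1+\theta_2)/2$. On a small compact interval $X$ around $1$, these properties persist and $\tau_1(x)<\theta^\circ<\tau_2(x)$.

For $x\in X$, consider the monotone contract
\[
\omega_x(V)=\max\{\tb_1(x)V,\ \tb_2(x)V-c(x)\},
\]
where $c(x)>0$ makes type $\theta^\circ$ indifferent between the branches when the seller exerts $x$. The marginal rent $P\theta+\beta vx$ is strictly increasing in $\beta$. So types below $\theta^\circ$ strictly prefer the first branch, and types above it strictly prefer the second.

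Suppose that the seller assigns probability $1/2$ to each of $\tau_1(x)$ and $\tau_2(x)$. Her payoff is concave in her effort, because $V-\omega_x(V)$ is concave. Neither type produces at the kink, so her marginal payoff at $x$ is $(\gamma-\gamma)/2=0$. Hence $x$ is her best response.

\paragraph{The mechanism.} Take a smooth, non-zero $\psi\ge0$ supported in the interior of $X$. Keep the allocation rule. A winner who reports $\tau=\tau_j(x)$ receives $\omega_x$ with probability
\[
\epsilon\,\psi(x)\,|x'(\tau)|\big/\big(Q(\tau)f(\tau)\big).
\]
In that event nobody pays cash, and only his identity and the contract are disclosed. By a change of variables, the seller's posterior is then $(1/2,1/2)$. In all other events, the winner receives his original share and his report is revealed.

Let $\Sigma^\epsilon(s,\tau)$ be the derivative, in the true type $s\ne\theta^\circ$, of the interim payoff before cash from reporting $\tau$. It differs from \eqref{slope} only for $\tau\in\tau_1(X)\cup\tau_2(X)$. The branch chosen depends only on whether $s<\theta^\circ$, so the difference is smooth in $\tau$, with $\tau$-derivative $O(\epsilon)$ uniformly in $s$. On the same compact set, the $\tau$-derivative of \eqref{slope} is at least $Q(\tau)R(\beta(\tau))>0$. So $\Sigma^\epsilon$ is non-decreasing in $\tau$ for small $\epsilon>0$.

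Set interim cash payments so that $U(\theta)=\int_0^\theta\Sigma^\epsilon(s,s)\,ds$, and collect them only from revealed winners. As in Appendix \ref{AL3}, the mechanism is incentive compatible and individually rational, and the payments are non-negative. Its revenue is $\sum_i\E[I_iJ]$. This exceeds $\overline{\mathrm{Rev}}(h)$ by $n\epsilon$ times the integral over $X$ of $\psi$ multiplied by the positive gain found above. \qed

\end{document}
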